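# Stability and compactness of almost Riemannian submersions without tensor bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Xu proved that Gromov–Hausdorff close almost Riemannian submersions are smoothly isomorphic. They assumed two-sided Ricci bounds, injectivity radius bounds, and bounds on the second fundamental form of the fibres and on the integrability tensor. We prove smooth stability with no bound on either tensor and no curvature assumption, for Reifenberg total spaces. For Riemannian submersions from manifolds with Ricci curvature and conjugate radius bounded below, we show that a non-collapsed base has injectivity radius bounded below. This gives finiteness and $C^{0,\alpha}$-compactness with only a volume assumption on the base. These results answer two questions of Li and Xu.

## 1. Introduction

Manifolds are smooth, closed and connected unless stated otherwise. Total spaces have dimension $m$ and bases have dimension $n$, with $1\le n\le m$.

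A smooth submersion $f:M\to N$ is *$\delta$-Riemannian* if $e^{-\delta}|\xi|\le|df\,\xi|\le e^\delta|\xi|$ for all horizontal $\xi$. We write $II$ for the second fundamental form of the fibres and $A$ for the integrability tensor of the horizontal distribution.

Two maps $f:M\to N$ and $f':M'\to N'$ are *$\epsilon$-close via* $(\phi,\psi)$ if $\phi:M\to M'$ and $\psi:N\to N'$ are $\epsilon$-Gromov–Hausdorff approximations with $d(\psi f,f'\phi)\le\epsilon$. An *isomorphism* is a pair of $C^\infty$ diffeomorphisms $(\Phi,\Psi)$ with $f'\Phi=\Psi f$.

### Previous results

Li and Xu [LX, Theorem A] assume that all four manifolds satisfy $|\mathrm{Ric}|\le\lambda$, $\mathrm{inj}\ge\rho$ and $\mathrm{diam}\le D$, and that $|II|,|A|\le\mu$. They prove that $\epsilon$-close $\delta$-Riemannian submersions are isomorphic by almost isometric diffeomorphisms, if $\delta,\epsilon$ are small in terms of $m,\lambda,\rho,\mu$. They ask two questions.

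1. Does stability hold, even up to homeomorphism, without the bounds on $II$ and $A$?
2. For $\delta=0$, can the $C^0$-convergence of metrics in their compactness theorem be improved to $C^{0,\alpha}$?

Jiang, Kong and Xu [JKX] later proved stability for collapsed total spaces, again with two-sided Ricci bounds and with scale-invariant bounds on both tensors. Under lower sectional curvature bounds, stability up to homeomorphism holds without tensor bounds. This follows from Perelman's theorem for $\delta=0$ (see [K]) and is due to Rong and Xu [RX] for small $\delta$.

These results, and Tapp's finiteness theorems [T], all assume some regularity of the base. Krannich, Lytchak and Radeschi [KLR] conjecture that a volume bound on the base suffices for topological finiteness of manifold submetries, when the total space has $|\sec|$ and diameter bounded above and volume bounded below. They treat one-dimensional bases.

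### New results

A $k$-manifold is *$\delta$-flat at scale $r$* if each $r$-ball is within pointed Gromov–Hausdorff distance $\delta r$ of the $r$-ball in $\mathbb R^k$. It is *$(\delta,r)$-Reifenberg* if it is $\delta$-flat at every scale $s\le r$. Let $\mathcal M(\lambda,\rho)$ be the class of manifolds with $\mathrm{Ric}\ge-\lambda$ and $\mathrm{inj}\ge\rho$.

**Theorem A.** *For every $m$ and $\sigma>0$ there is $\delta>0$ with the following property. Let $f:M\to N$ and $f':M'\to N'$ be $\delta$-Riemannian submersions that are $\delta r$-close via $(\phi,\psi)$. Suppose that $M$ and $M'$ are $(\delta,r)$-Reifenberg and that $N$ is $\delta$-flat at the single scale $r$. Then there is an isomorphism $(\Phi,\Psi)$ within $\sigma r$ of $(\phi,\psi)$. Both $F=\Phi$ and $F=\Psi$ satisfy the bi-Hölder estimate*
$$\Big|\log\frac{d(Fx,Fy)}{d(x,y)}\Big|\le\sigma\Big(1+\log^+\frac r{d(x,y)}\Big).\tag{1.1}$$

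**Corollary B.** *There is $\delta_0>0$, depending only on $m$, such that the following hold for $\delta_0$-Riemannian submersions.*

1. *If $M,M',N\in\mathcal M(\lambda,\rho)$ and $f,f'$ are $\epsilon_0(m,\lambda,\rho)$-close, then $f$ and $f'$ are isomorphic. There are finitely many isomorphism classes with $M,N\in\mathcal M(\lambda,\rho)$ and $\mathrm{diam}\,M\le D$.*
2. *Given $f:M\to N$ and $\lambda$, every $f'$ with $\mathrm{Ric}_{M'}\ge-\lambda$ that is $\epsilon(M,N,\lambda)$-close to $f$ is isomorphic to $f$.*

This answers the first question, with diffeomorphisms. The stability statements assume nothing about $N'$ except its dimension and the closeness.

In this generality there is no bi-Lipschitz bound (Section 6). A bound on $II$ alone restores the full conclusion of [LX, Theorem A].

**Theorem C.** *Let $f,f'$ be $\epsilon$-close $\delta$-Riemannian submersions between manifolds in $\mathcal M(\lambda,\rho)$, both with $|II|\le\mu$. If $\delta\le\delta_0(m)$ and $\epsilon\le\epsilon_0(m,\lambda,\rho,\mu)$, there is an isomorphism $(\Phi,\Psi)$ with the following property. Uniformly in this class, the bi-Lipschitz constant of $\Phi$ tends to $1$ as $\delta,\epsilon\to0$, and that of $\Psi$ tends to $1$ as $\epsilon\to0$. If $\delta=0$, the bound on $II$ and the Ricci bounds on the bases can be dropped.*

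**Theorem D.**

1. *Let $f:M\to N$ be a Riemannian submersion. Suppose that $\mathrm{Ric}_M\ge-\lambda$, the conjugate radius of $M$ is at least $\rho$, $\mathrm{diam}\,N\le D$ and $\mathrm{vol}\,N\ge v>0$. Then $\mathrm{inj}\,N\ge\iota(m,\lambda,\rho,D,v)>0$.*
2. *The Riemannian submersions with $M\in\mathcal M(\lambda,\rho)$, $\mathrm{diam}\,M\le D$ and $\mathrm{vol}\,N\ge v$ fall into finitely many isomorphism classes. Let $f_i:(M_i,g_i)\to(N_i,h_i)$ be a sequence of them and let $0<\alpha<1$. After passing to a subsequence, there are a smooth submersion $f$ and isomorphisms $(\Phi_i,\Psi_i)$ from $f$ to $f_i$ such that $\Phi_i^*g_i$ and $\Psi_i^*h_i$ converge in $C^{0,\alpha}$ to Riemannian metrics.*

Part 1 allows $M$ to collapse. Note that Riemannian submersions do not preserve lower Ricci bounds [PW]. Part 2 answers the second question. It also proves the conjecture of [KLR] in the case of Riemannian submersions, up to diffeomorphism and under weaker curvature assumptions. We do not treat singular fibres.

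**Conventions.** In a statement with a small parameter $\eta$ or $\delta$, that parameter is assumed small in terms of $m$. The symbol $\varkappa$ denotes a positive quantity that depends only on $m$ and the parameter and tends to $0$ with it. Like the constants $C,c$, it may change from line to line.

We fix $p\ge4m$ and put $\beta=1-m/p$. We take $p=4m$ except in the proof of Theorem D(2), where constants also depend on $p$.

A *submetry* is a map $P$ with $P(\bar B_r(x))=\bar B_r(Px)$ for all $x,r$. A *coisometry* is a linear map $L$ with $LL^T=I$.

## 2. Comparison at one scale

An *$\eta$-atlas* on $X$ consists of a smooth chart $\zeta_x$ about each $x\in X$, with image $B_{1/\eta}$ and $\zeta_x(x)=0$, such that:

- $d\zeta_x$ changes lengths by a factor in $[e^{-\eta},e^\eta]$;
- if $d(x,y)\le100$, then $\zeta_y\zeta_x^{-1}$ is $\eta$-close in $C^1(B_{100})$ to a Euclidean isometry.

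Call $X$ *$\eta$-tame* if $\mathrm{Ric}\ge-\eta$ and $\mathrm{inj}\ge1/\eta$. By Anderson and Cheeger [AC] (see [HH] for the local form), each point of such an $X$ is the centre of a harmonic chart onto $B_{1/\varkappa}$ with
$$|g_{ij}-\delta_{ij}|\le\varkappa,\qquad\|\partial g\|_{L^p}\le\varkappa .$$
Thus $g$ is almost Euclidean in $C^{0,\beta}$, and for fixed $R$ the interior elliptic estimate gives
$$\|u\|_{C^{1,\beta}(B_R)}\le C_R\sup_{B_{2R}}(|u|+|\Delta u|).\tag{2.1}$$
The transition maps are therefore bounded in $C^{1,\beta}$. Being almost isometric, they are $C^0$-close, hence $C^1$-close, to isometries. So the harmonic charts form a $\varkappa$-atlas.

A possibly discontinuous map $u:X\to Y$ is an *$\eta$-quasi-isometry* if its image is $\eta$-dense and
$$e^{-\eta}d(x,x')-\eta\le d(ux,ux')\le e^\eta d(x,x')+\eta .$$
It is an *$\eta$-submetry* if it satisfies the upper bound and, for all $x\in X$ and $y\in Y$, there is $x'$ with $d(ux',y)\le\eta$ and $d(x,x')\le e^\eta d(ux,y)+\eta$. The following are $\varkappa$-submetries: $\eta$-quasi-isometries, $\eta$-Riemannian submersions, and compositions of two $\eta$-submetries.

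A submetry $\mathbb R^m\to\mathbb R^n$ fixing $0$ is a coisometry. Indeed, each component is $1$-Lipschitz and has slope one along a whole line, so it is linear. Suppose now that $X,Y$ have $\eta$-atlases and $u$ is an $\eta$-submetry. By Arzelà–Ascoli, for each $x$ there is a coisometry $L_x^u$ with
$$|\zeta_{u(x)}\,u\,\zeta_x^{-1}-L^u_x|\le\varkappa\quad\text{on }B_{50}.\tag{2.2}$$
Affine maps that are $C^0$-close on a unit ball are $C^1$-close. Hence, for $d(x,x')\le30$, the map $L^u_{x'}$, read in the charts at $x$ and $u(x)$, is $\varkappa$-close to $L_x^u$. We use this consistency throughout.

Call $u$ *$\varkappa$-affine* if it is smooth and (2.2) holds in $C^1(B_{20})$. Call an $\eta$-Riemannian submersion $u$ *$\eta$-straight* if $d(u\zeta_x^{-1}\xi,ux)\le\eta$ for every $x$ and every unit $\xi\in d\zeta_x(\ker du_x)$. Up to replacing $\eta$ by $\varkappa$, this says that $\ker du_x$ is close to $\ker L_x^u$. In particular, $\varkappa$-affine maps are $\varkappa$-straight. The idea of comparing kernels rather than differentials comes from [LX].

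The following is a form of Cheeger's gluing procedure [C].

**Lemma 2.1.** *Let $X,Y$ have $\eta$-atlases, let $u:X\to Y$ be an $\eta$-submetry, and let $\{x_j\}$ be a maximal $1$-separated set in $X$. Suppose we are given:*

- *smooth maps $u_j:B_3(x_j)\to Y$ with $|du_j|\le2$ that are $\eta$-close to $u$ and pairwise $\eta$-close in $C^1$ on overlaps;*
- *charts $\tau_j$ such that $\tau_j\zeta_{u(x_j)}^{-1}$ is $\eta$-close in $C^1(B_{20})$ to an isometry.*

*Let $\chi_j$ be a fixed cutoff function of $\zeta_{x_j}$, supported in $B_3(x_j)$ and equal to $1$ on $B_2(x_j)$. Put $v_0=u$ and*
$$v_j=\tau_j^{-1}\big((1-\chi_j)\,\tau_jv_{j-1}+\chi_j\,\tau_ju_j\big)\ \text{ on }B_3(x_j),\qquad v_j=v_{j-1}\ \text{ elsewhere}.$$
*Then the last map $v$ is smooth and $\varkappa$-close in $C^1$ to each $u_j$.*

*Proof.* At most $C(m)$ steps affect a given unit ball. So all the $v_j$ are defined and $\varkappa$-close to $u$.

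Each unit ball lies in some $B_2(x_j)$, where $v_j=u_j$. On that ball, each later step averages two smooth $C^1$-close maps, with a weight of bounded gradient. The changes of chart have almost constant differentials, so they preserve $C^1$-closeness. ∎

**Proposition 2.2.** *Suppose all manifolds below have $\eta$-atlases.*

1. *Every $\eta$-submetry is $\varkappa$-close to a $\varkappa$-affine map.*
2. *Let $u:X^m\to Y^n$ and $u':X'^m\to Y'^n$ be $\eta$-straight. Let $\phi:X\to X'$ and $\psi:Y\to Y'$ be $\eta$-quasi-isometries with $d(\psi u,u'\phi)\le\eta$. Then there is an $e^\varkappa$-bi-Lipschitz isomorphism $(\Phi,\Psi)$ within $\varkappa$ of $(\phi,\psi)$. The map $\Psi$ is constructed from $\psi$ and the atlases alone.*
3. *In part 2, if the transition maps and the chart expressions of $u,u'$ are bounded by $\Lambda$ in $C^{1,\beta}(B_{100})$, then those of $\Phi,\Psi$ are bounded by $C(m,\beta,\Lambda)$ in $C^{1,\beta}(B_1)$.*

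*Proof.* For part 1, apply Lemma 2.1 to $u_j=\zeta_{u(x_j)}^{-1}L^u_{x_j}\zeta_{x_j}$ with $\tau_j=\zeta_{u(x_j)}$.

For part 2, apply part 1 to $\phi,\psi$ to get $\varkappa$-affine maps $\Phi_0,\Psi$. These are local diffeomorphisms that are injective on balls of radius $2$ and separate points at distance at least $1$. So they are $e^\varkappa$-bi-Lipschitz diffeomorphisms.

The maps $a=\Psi u$ and $a'=u'\Phi_0$ are $\varkappa$-straight. By part 1, both are $\varkappa$-close to one $\varkappa$-affine map $w:X\to Y'$. It suffices to find an $e^\varkappa$-bi-Lipschitz diffeomorphism $\theta$ of $X$, $\varkappa$-close to the identity, with $w\theta=a$. Indeed, if $\theta'$ is the corresponding map for $a'$, then $\Phi=\Phi_0\theta'^{-1}\theta$ satisfies $u'\Phi=\Psi u$.

Fix $j$ and put $L=L^w_{x_j}$. Let $z_j=(I-L^TL)\zeta_{x_j}$, which takes values in $\ker L$. Then $\tau_j=(\zeta_{w(x_j)}w,\,z_j)$ is a chart of the kind allowed in Lemma 2.1. On $B_3(x_j)$ define
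$$\theta_j=\tau_j^{-1}(\zeta_{w(x_j)}a,\,z_j).$$
This map is $\varkappa$-close to the identity and satisfies $w\theta_j=a$. In the charts,
$$d\theta_j=L^T da+(I-L^TL)+O(\varkappa).$$
Since $a$ is $\varkappa$-Riemannian and $\ker da$ is close to $\ker L$, the differential $d\theta_j$ is almost isometric. The formula is invariant under isometric changes of chart, so the $\theta_j$ are pairwise $C^1$-close.

Glue the $\theta_j$ by Lemma 2.1, starting from the identity and using the charts $\tau_j$. Averaging in these charts preserves the relation $w\theta=a$. The result $\theta$ is a local diffeomorphism with almost isometric differential. Each gluing step is a homotopy, so $\theta$ is a covering homotopic to the identity, hence a diffeomorphism.

For part 3, note that on each unit ball $\Phi$ and $\Psi$ are obtained from the data by boundedly many sums, products, compositions and inversions of almost isometric maps. These operations preserve $C^{1,\beta}$ bounds. ∎

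## 3. Proof of Theorem A

### The base is automatically Reifenberg

A point $y$ of a metric space $Y$ is *$(k,\eta)$-spread at scale $s$* if there is a map $j:\bar B_s^k\to Y$ with $j(0)=y$ that distorts distances by at most $\eta s$.

The next lemma is a quantitative relative of the regularity results of Kapovitch and Lytchak [KL]. Its proof uses the Lasry–Lions regularization [LL].

**Lemma 3.1.** *There are $\eta_0,C_0>0$, depending only on $m$, with the following property. Let $P:\mathbb R^m\to Y$ be a submetry, let $k\le m+1$, and let $y$ be $(k,2\eta_0)$-spread at scale $R$. Then for $0<t<1$ there is $j_t:\bar B^k_{tR}\to Y$ with $j_t(0)=y$ and*
$$(1-C_0t)|h-h'|\le d(j_th,j_th')\le|h-h'|.$$

*Proof.* Assume $R=1$ and $P(0)=y$. Let $a_{\pm l}$ be the images under the spreading map of the points $\pm1$ on the $l$-th axis. Choose $x_{\pm l}\in P^{-1}(a_{\pm l})$ with $|x_{\pm l}|=d(y,a_{\pm l})$.

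Since $P$ is $1$-Lipschitz, there are orthonormal vectors $e_l$ with $|x_{\pm l}\mp e_l|\le\varkappa=\varkappa(\eta_0)$. By the triangle inequality, $u_l=d(P(\cdot),a_{-l})-1$ satisfies
$$1-|x-e_l|-\varkappa\le u_l(x)\le|x+e_l|-1+\varkappa.\tag{3.1}$$

For a Lipschitz function $u$ put
$$v(x')=\inf_{x''}\big(u(x'')+|x'-x''|^2\big),\qquad\mathcal Lu(x)=\sup_{x'}\big(v(x')-2|x-x'|^2\big).$$
The operator $\mathcal L$ has three properties.

- If $u$ is constant on the fibres of $P$, so is $\mathcal Lu$, because $P$ is a submetry.
- The function $\mathcal Lu+2|x|^2$ is convex. The function $\mathcal Lu-2|x|^2=\sup_{x'}(v(x')-|x'|^2-|x'-2x|^2)$ is concave, since the expression in brackets is jointly concave. So $\nabla\mathcal Lu$ is $4$-Lipschitz.
- $\mathcal L$ is monotone and commutes with adding constants. For $u=\pm|\cdot-q|$ we have $\mathcal Lu=u-\frac18$ outside $B_{1/2}(q)$.

By (3.1) and the last property, $|\mathcal Lu_l(x)+\frac18-\langle x,e_l\rangle|\le\frac12|x|^2+\varkappa$ on $B_{1/2}$. With the gradient bound, this gives $|\nabla\mathcal Lu_l(0)-e_l|\le\varkappa$.

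Fix $\eta_0$ small. Composing $(\mathcal Lu_l)_l$ with a linear map close to the identity gives $W:\mathbb R^m\to\mathbb R^k$ such that $W$ is constant on fibres, $dW_0$ is a coisometry, and $|dW_x-dW_0|\le C|x|$.

Let $h,h'\in(\ker dW_0)^\perp$ have norm at most $t$. Choose $h''$ in the fibre of $h'$ with $|h-h''|=d(Ph,Ph')\le2t$. Then
$$(1-Ct)|h-h'|\le|Wh-Wh'|=|Wh-Wh''|\le(1+3Ct)\,d(Ph,Ph').$$
So we may take $j_t$ to be the restriction of $P$ to the $t$-ball in $(\ker dW_0)^\perp$. ∎

**Proposition 3.2.** *Let $f:M\to N$ be $\delta$-Riemannian. If $M$ is $(\delta,r)$-Reifenberg and $N$ is $\delta$-flat at scale $r$, then $N$ is $(\varkappa,r)$-Reifenberg.*

*Proof.* Let $r=1$. Suppose $f_i$ satisfy the hypotheses with $\delta_i\to0$, and let $s_i\to0$. For any choice of base points, the rescaled maps $s_i^{-1}M_i\to s_i^{-1}N_i$ subconverge to a submetry $\mathbb R^m\to Y$. The bases are precompact because their balls lie in Lipschitz images of balls in $M_i$.

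Fix $t\le\frac12$ with $4C_0t\le\eta_0$. By Lemma 3.1 and this compactness, there is $\delta_*>0$ such that:

($*$) If $\delta,s\le\delta_*$ and $k\le n+1$, a point of $N$ that is $(k,\eta_0)$-spread at scale $s$ is $(k,\eta_0)$-spread at scale $ts$, and hence at all scales $t^ls$.

In particular, no point of $N$ is $(n+1,\eta_0)$-spread at a scale $s\le\delta_*$. Otherwise the origin of its tangent space $\mathbb R^n$ would be $(n+1,2\eta_0)$-spread. Lemma 3.1 would then give a bi-Lipschitz embedding of an $(n+1)$-ball in $\mathbb R^n$.

Suppose the proposition fails. Then there are $\delta_i\to0$, points $q_i\in N_i$ and scales $s_i\le1$ such that $s_i^{-1}B_{s_i}(q_i)$ stays away from the Euclidean unit ball. Flatness at scale $1$ forces $s_i\to0$. Let $\mathbb R^m\to(Y,y)$ be a limit as above.

For large $i$, the point $q_i$ is $(n,\eta_0)$-spread at scale $\delta_*$. By ($*$), the point $y$ is $(n,2\eta_0)$-spread at arbitrarily large scales $R$. Apply Lemma 3.1 with parameter $R^{-1/2}$ and let $R\to\infty$. This gives an isometric copy of $\mathbb R^n$ in $Y$.

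As the image of $\mathbb R^m$ under a submetry, $Y$ is a nonnegatively curved Alexandrov space (see [KL]). The splitting theorem gives $Y=\mathbb R^n\times Z$. If $Z$ were not a point, it would contain a segment. Then $N_i$ would have an $(n+1,\eta_0)$-spread point at a scale comparable to $s_i$, which we have excluded. So $Y=\mathbb R^n$, a contradiction. ∎

### Passing through the scales

We follow the scheme of Reifenberg and Cheeger–Colding [CC, Appendix 1], using the following result.

**Theorem** ([FIKLN, Theorem 1]). *Let $\delta$ be small in terms of $k$. Let $X$ be a length space all of whose $R$-balls are $\delta R$-close to the $R$-ball of $\mathbb R^k$. Then $X$ is quasi-isometric, with multiplicative constant $1+C\delta$ and additive constant $C\delta R$, to a complete Riemannian $k$-manifold with $|\sec|\le C\delta R^{-2}$ and $\mathrm{inj}\ge R/2$.*

*Proof of Theorem A.* The base $N'$ is $\varkappa$-flat at scale $r$, being close to $N$. By Proposition 3.2, after enlarging $\delta$ we may assume that all four manifolds are $(\delta,r)$-Reifenberg. Rescale so that $r=\delta^{-1/2}$. Then $f$ and $f'$ are $\sqrt\delta$-close. Put $s_k=2^{-k}$. "At scale $s_k$" will mean after dividing distances by $s_k$.

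The quoted theorem, with $R=rs_k$, gives closed manifolds $M_k,N_k$ and maps $a_k:M\to M_k$, $b_k:N\to N_k$. At scale $s_k$, the manifolds are $\varkappa$-tame and the maps are $\varkappa$-quasi-isometries. Let $\bar a_k,\bar b_k$ be quasi-inverses. By Proposition 2.2(1), the map $b_kf\bar a_k$ is $\varkappa s_k$-close to a map $f_k:M_k\to N_k$ that is $\varkappa$-affine at scale $s_k$.

Since $f$ is smooth, there is $K$ such that, at scale $s_K$, normal coordinates form $\delta$-atlases on $M,N$ and $f$ is $\delta$-straight. At level $K$ we use $M_K=M$, $N_K=N$, $f_K=f$, and take $a_K,b_K$ to be identities. No estimate below depends on $K$.

For $k<K$, apply Proposition 2.2(2) at scale $s_{k+1}$ to $f_{k+1}$ and $f_k$, with the quasi-isometries $a_k\bar a_{k+1}$ and $b_k\bar b_{k+1}$. Composing the resulting isomorphisms gives isomorphisms $(\Phi_k,\Psi_k)$ from $f$ to $f_k$.

The errors $\epsilon_k=d(\Phi_k,a_k)$ satisfy $\epsilon_K=0$ and $\epsilon_k\le e^\varkappa\epsilon_{k+1}+\varkappa s_k$. Since $e^\varkappa\le3/2$, this gives $\epsilon_k\le4\varkappa s_k$.

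Let $d=d(x,y)>0$. Let $k$ be the least index with $s_k\le d$, or $k=K$ if there is none below $K$. Then $d(\Phi_kx,\Phi_ky)/d\in[e^{-\varkappa},e^\varkappa]$. Moreover $\Phi_0\Phi_k^{-1}$ is $e^{k\varkappa}$-bi-Lipschitz and $k\le1+\log_2^+(1/d)$. Hence
$$\big|\log\big(d(\Phi_0x,\Phi_0y)/d\big)\big|\le\varkappa\big(1+\log^+(1/d)\big).$$
The same holds for $\Psi_0$. This inequality makes $1+\log^+(1/d)$ comparable for a pair of points and for its image, so estimates of this form persist under inversion and composition.

Carry out the same construction for $f'$. Proposition 2.2(2) gives an $e^\varkappa$-bi-Lipschitz isomorphism from $f_0$ to $f_0'$. The composite isomorphism from $f$ to $f'$ is $\varkappa$-close to $(\phi,\psi)$. Since $r\ge1$, it satisfies (1.1) for small $\delta$. ∎

*Proof of Corollary B.* Take $\delta_0$ from Theorem A with $\sigma=1/2$. By [AC], manifolds in $\mathcal M(\lambda,\rho)$ are $(\delta_0,r)$-Reifenberg for some $r=r(m,\lambda,\rho)$. This gives stability in part 1. Finiteness follows from Gromov's precompactness theorem and Arzelà–Ascoli.

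For part 2, a manifold with $\mathrm{Ric}\ge-\eta r^{-2}$ that is $\eta$-flat at scale $r$ is $(\varkappa,r)$-Reifenberg [CC, Appendix 1]. Choose $r$ small in terms of $M,N,\lambda$, and then $\epsilon\ll r$. ∎

## 4. Geodesics under a lower Ricci bound

The first lemma is essentially due to Dai and Wei [DW].

**Lemma 4.1.** *Suppose that $\mathrm{Ric}\ge-\eta$ and the conjugate radius is at least $1/\eta$. Let $\gamma$ be a unit speed geodesic. In a parallel orthonormal frame, the Jacobi fields on $[0,2]$ are*
$$Z(t)=E(t)\big(a+G(t)b\big),\qquad G(t)=\int_0^t(E^TE)^{-1},\qquad a,b\in\mathbb R^m,$$
*where $E(0)=I$, $|E-I|\le\varkappa$, and $U=E'E^{-1}$ is symmetric. Also $Z'=UZ+E^{-T}b$. In particular, if $Z(0)=0$, then $|Z(t)-tZ'(0)|\le\varkappa t|Z'(0)|$.*

*Proof.* Put $\ell=1/(2\eta)$. The Jacobi fields vanishing at $-\ell$ give a symmetric solution $U$ of the Riccati equation $U'+U^2+R=0$ on $(-\ell,\ell)$. We extend $U$ by zero in the direction $\gamma'$.

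The trace $h$ of $U$ satisfies $h'+h^2/m\le h'+|U|^2\le\eta$. Riccati comparison in both time directions gives $|h|\le\varkappa$ on $[0,2]$. Hence $\int_0^2|U|^2\le\varkappa$. Solve $E'=UE$ with $E(0)=I$. Gronwall's inequality gives $|E-I|\le\varkappa$, and the formulas follow by differentiation. ∎

In harmonic coordinates the Christoffel symbols are bounded only in $L^p$, which does not control them along a curve. Along geodesics we can nevertheless control parallel transport.

**Lemma 4.2.** *Let $X$ be $\eta$-tame and let $\gamma:[0,2]\to X$ be a unit speed geodesic. In the harmonic chart at $\gamma(0)$, parallel transport along $\gamma|_{[0,t]}$ is $\varkappa$-close to the identity matrix for all $t$.*

*Proof.* Taking a product with $\mathbb R^2$, we may assume $m\ge3$. Let $\epsilon=\varkappa$ bound $\eta$, $|g_{ij}-\delta_{ij}|$ and $\|\partial g\|_{L^{4m}(B_{20})}$. Put $S=\mathrm{Ric}+\epsilon g\ge0$. In harmonic coordinates,
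$$\partial_k(g^{kl}\partial_lg_{ij})=-2S_{ij}+O(|\partial g|^2+\epsilon).\tag{4.1}$$
Let $0<r\le1$, and let $\chi\ge0$ be a cutoff supported in $B_2$ and equal to $1$ on $B_1$. Sum (4.1) over $i=j$ and test against $\chi((y-\gamma(t))/r)$. Since $S\ge0$, Hölder's inequality gives
$$\int_{B_r(\gamma(t))}|S|\le C\epsilon\, r^{m-5/4}.\tag{4.2}$$

*A better bound in the direction of $\gamma$.* Let $b=d(\gamma(-100),\cdot)$ and $\nu=\nabla b$. The two-sided Riccati comparison above gives $|\Delta b|\le C$ on $B_{20}$. By (2.1),
$$|\nu(y)-\gamma'(t)|\le C|y-\gamma(t)|^{3/4}\quad\text{on }B_{10}.\tag{4.3}$$
Put $\omega(y)=\int_0^2\chi((y-\gamma(t))/r)\,dt$. Then
$$d\omega(\nu)=\frac1r\int_0^2d\chi_{(y-\gamma(t))/r}\big(\nu(y)-\gamma'(t)\big)\,dt-\Big[\chi\Big(\frac{y-\gamma(t)}r\Big)\Big]_{t=0}^{t=2},$$
so $\int|d\omega(\nu)|\le Cr^{m-1/4}$. Bochner's formula gives $S(\nu,\nu)\le\epsilon-\nu(\Delta b)$. Multiplying by $\omega$ and integrating by parts yields
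$$\int_0^2\!\!\int_{B_r(\gamma(t))}S(\nu,\nu)\le C\int\big(\omega+|d\omega(\nu)|\big)\le Cr^{m-1/4}.$$
Since $S\ge0$, we have $|S(\nu,\cdot)|^2\le C|S|\,S(\nu,\nu)$. With (4.2), (4.3) and Cauchy–Schwarz, this gives
$$\int_0^2\!\!\int_{B_r(\gamma(t))}|S(\gamma'(t),\cdot)|\le C\sqrt\epsilon\,r^{m-3/4}.\tag{4.4}$$

*Derivatives of $g$ along $\gamma$.* The coefficients $g^{kl}$ are uniformly Hölder. By the gradient bound for the Green function [GW, Theorem 3.3], a solution of $\partial_k(g^{kl}\partial_lu)=F$ satisfies
$$|\partial u(y)|\le C\sup_{B_1(y)}|u|+C\int_{B_1(y)}|y-y'|^{1-m}|F(y')|\,dy'.$$
Apply this at $y=\gamma(t)$ to $u=(g_{ki}-\delta_{ki})\gamma'^i(t)$, with $t$ frozen. The error term in (4.1) contributes at most $C\epsilon$, by Hölder's inequality. Integrating in $t$ and using (4.4) on dyadic annuli, we get for all $j,k$
$$\int_0^2|\partial_jg_{ki}(\gamma)\,\gamma'^i|\,dt\le C\epsilon+C\sqrt\epsilon\sum_{l\ge0}2^{-l/4}\le C\sqrt\epsilon .$$

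*The transport equation.* Let $H(t)=(g_{ij}(\gamma(t)))$. The last estimate controls two of the three terms in the Christoffel symbols. So a parallel field satisfies
$$\xi'=-\tfrac12H^{-1}H'\xi+B\xi,\qquad\int_0^2|B|\le C\sqrt\epsilon .$$
Solve $T'=-\frac12H^{-1}H'T$ with $T(0)=I$. We have $\|H-I\|_{C^{0,3/4}}\le C\epsilon$. Since $\frac34+\frac34>1$, Young's inequality [Y] gives
$$\Big|\int_s^t\varphi\,dH\Big|\le C\epsilon\|\varphi\|_{C^{0,3/4}}|t-s|^{3/4}.$$
Thus $\|T-I\|_{C^{0,3/4}}\le C\epsilon\|T\|_{C^{0,3/4}}$, and so $|T-I|\le C\epsilon$. Finally $(T^{-1}\xi)'=T^{-1}B\xi$, and Gronwall's inequality finishes the proof. ∎

Next we use distance coordinates on the base, as in [BG].

**Lemma 4.3.** *Let $u:X\to Y$ be a Riemannian submersion, where $X$ is $\eta$-tame and $\mathrm{inj}\,Y\ge1/\eta$. Then $Y$ has a $\varkappa$-atlas with $|\Delta(\zeta_y u)|\le\varkappa$. With respect to it and the harmonic atlas of $X$, the map $u$ is $\varkappa$-affine. Both $u$ and the transition maps are bounded in $C^{1,\beta}(B_{100})$.*

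*Proof.* Put $\ell=1/(4\eta)$. For $y\in Y$, take an orthonormal basis $e_j$ of $T_yY$. Set $q_j=\exp_y(-\ell e_j)$ and $\zeta_y=(d(q_j,\cdot)-\ell)_j$.

Let $b=d(q_j,u(\cdot))$, and suppose $d(ux',y)\le\ell/2$. Extend the segment from $q_j$ to $ux'$ to length $2\ell$ and lift it horizontally through $x'$. If $x_-,x_+$ are the endpoints of the lift, then
$$2\ell-d(x_+,\cdot)\le b\le d(x_-,\cdot),$$
with equality at $x'$. Laplacian comparison gives $|\Delta b(x')|\le\varkappa$.

Let $ux=y$ and $W=\zeta_yu\zeta_x^{-1}$. By (2.1), as $\eta\to0$ such maps subconverge in $C^1_{loc}(\mathbb R^m)$ to a Lipschitz harmonic map, which must be linear. It is a coisometry, because $d\zeta_y$ is an isometry at $y$. So $W$ is $\varkappa$-close in $C^1(B_{1/\varkappa})$ to a coisometry $L$.

It follows that $d\zeta_y$ is almost isometric on a ball of radius $1/\varkappa$ about $y$. Also $u\zeta_x^{-1}\circ(W|_{(\ker L)^\perp})^{-1}$ is a smooth right inverse of $\zeta_y$ on a ball of radius $1/\varkappa$. So $\zeta_y$ restricts to a chart. This formula and (2.1) bound the transition maps in $C^{1,\beta}$. Being almost isometric, they are then $C^1$-close to isometries. ∎

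*Proof of Theorem C.* Multiply distances by $\epsilon^{-1/2}$. Then the manifolds are $\eta$-tame, the maps are $\eta$-close and $|II|\le\eta$, where $\eta\to0$ as $\epsilon\to0$. By Proposition 2.2(2), it suffices to check that $f$ and $f'$ are straight.

Let $c:[0,1]\to M$ be a unit speed geodesic of a fibre, with $c'(0)=\xi\in T_xM$. The curve $e(t)=\exp_{c(t)}((1-t)c'(t))$ joins $\exp_x\xi$ to $c(1)$, and $e'=d\exp((1-t)\nabla_{c'}c')$. By Lemma 4.1 its length is at most $2\eta$. By Lemma 4.2, $\zeta_x(\exp_x\xi)$ is $\varkappa$-close to $d\zeta_x\xi$. Since $f(c(1))=f(x)$, the map $f$ is straight, and likewise $f'$.

If $\delta=0$, Lemma 4.3 provides the atlases on the bases and the straightness directly. ∎

## 5. Proof of Theorem D

### Volume comparison on the base

**Lemma 5.1.** *Let $M$ be as in Lemma 4.1 and let $f:M\to N^n$ be a Riemannian submersion. For $q\in N$ and $0<2s\le t\le2$,*
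$$t^{-n}\,\mathrm{vol}\,B_t(q)\le8^ns^{-n}\,\mathrm{vol}\,B_s(q).$$

*Proof.* Let $c$ be a unit speed geodesic from $q$ with no conjugate point in $(0,t]$, and let $\gamma$ be a horizontal lift. Let $\mathcal J$ be the $m$-dimensional space of Jacobi fields along $\gamma$ that arise from variations through geodesics starting orthogonally from $f^{-1}(q)$. The Wronskian vanishes on $\mathcal J$. For $Z\in\mathcal J$, the field $df\,Z$ is a Jacobi field along $c$ vanishing at $0$.

No nonzero $Z\in\mathcal J$ vanishes in $(0,t]$. Indeed, such a $Z$ would have $df\,Z\equiv0$. It would then be the image of $Z(0)$ under the differentials of the holonomy diffeomorphisms between fibres, forcing $Z\equiv0$.

Write $Z=Ez$ with $z=a+Gb$, as in Lemma 4.1. We may assume $\frac12\le E^TE\le2$. The Wronskian of two fields is $\langle b_1,z_2\rangle-\langle z_1,b_2\rangle$. So on $\mathcal J$ we have $b=Qz(s)$ for a symmetric matrix $Q$, and
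$$z(\tau)=\big(I+(G(\tau)-G(s))Q\big)z(s).$$
Hence the symmetric matrix $(G(\tau)-G(s))^{-1}+Q$ is invertible for $\tau\in(0,t]\setminus\{s\}$. It is positive definite just after $s$ and negative definite just before $s$, and these signs persist. Therefore
$$-\frac2s\le-(G(t)-G(s))^{-1}\le Q\le G(s)^{-1}\le\frac2s .$$
It follows that $|z(t)|\le4(t/s)|z(s)|$, and so $|Z(t)|\le8(t/s)|Z(s)|$.

Let $J$ be a Jacobi field along $c$ with $J(0)=0$. Choose $Z\in\mathcal J$ with $Z(s)$ equal to the horizontal lift of $J(s)$. Then $J=df\,Z$, so $|J(t)|/t\le8|J(s)|/s$.

Thus, if $\xi$ lies inside the tangent cut locus, $|\xi|\le2$ and $0<\theta\le\frac12$, the Jacobian of $\exp_q$ at $\xi$ is at most $8^n$ times its Jacobian at $\theta\xi$. Integrate over this star-shaped domain with $\theta=s/t$. ∎

### A rigidity theorem for the limit

**Proposition 5.2.** *Let $P:\mathbb R^m\to Y$ be a submetry satisfying:*

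(a) *each point of $Y$ has an open neighbourhood $O$ and an injective map $\zeta:O\to\mathbb R^n$ such that $\zeta P$ is a $C^1$ submersion on $P^{-1}(O)$;*

(b) *for some $c>0$, all $R>0$ and all $0<\epsilon<1$, no $R$-ball of $Y$ is covered by fewer than $c\epsilon^{-n}$ balls of radius $\epsilon R$.*

*Then the fibres of $P$ are the translates of a linear subspace of dimension $m-n$.*

Steps 1 and 2 adapt the Cheeger–Gromoll soul construction. For smooth fibrations of Euclidean space, the affine fibre is due to Gromoll and Walschap [GrW].

*Proof.* Call a set *saturated* if it is a union of fibres. The distance to a saturated set is constant on fibres. Condition (b) shows that $Y$ is unbounded. It also implies:

($\dagger$) Let $L$ be a linear subspace. Suppose that for every $\epsilon>0$ there is $C_\epsilon$ such that each ball $B_R(P0)$ lies within $\epsilon R+C_\epsilon$ of $P(L\cap\bar B_R)$. Then $\dim L\ge n$.

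Indeed, large balls are then covered by $C\epsilon^{-\dim L}$ balls of radius $3\epsilon R$.

*Step 1: the closed convex hull $K$ of a fibre $F$ is saturated and has bounded image.* The set $F_R=\{d(\cdot,F)\ge R\}$ is saturated. We claim that
$$x\notin K\iff\limsup_{R\to\infty}\big(R-d(x,F_R)\big)>0 .$$
If $x\notin K$, there are a unit vector $e$ and $a>0$ with $\langle\cdot-x,e\rangle\le-a$ on $F$. Then $x+(R-a)e\in F_R$. Conversely, suppose $x_R\in F_R$ and $|x_R-x|\le R-a$ along a sequence $R\to\infty$. Then any limit direction $e$ of $x_R-x$ satisfies $\langle\cdot-x,e\rangle\le-a$ on $F$. This proves the claim, so $K$ is saturated.

Fix $x_0\in F$. If $P(K)$ were unbounded, lifting would give $x_j\in K$ with $|x_j-x_0|=d(x_j,F)\to\infty$. A limit direction $e$ of $x_j-x_0$ would satisfy both $x_0+e\in K$ and $\langle\cdot-x_0,e\rangle\le0$ on $F$. This is impossible.

*Step 2: some fibre is an affine subspace.* Among the nonempty closed convex saturated sets with bounded image, choose $V$ of least dimension. Its image is compact.

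By (a), the tangent cone of $V$ at $x$ is the preimage under $d(\zeta P)_x$ of the tangent cone of $\zeta(P(V)\cap O)$ at $\zeta P(x)$. A point lies in the relative interior of $V$ exactly when its tangent cone is a linear subspace. So the relative boundary $\partial V$ is saturated.

If $\partial V$ were nonempty, the concave function $d(\cdot,\partial V)$ on $V$ would attain its maximum on a saturated convex set of lower dimension. So $V$ is an affine subspace. We may assume $0\in V$.

Let $d_0=\mathrm{diam}\,P(V)$ and $y\in B_R(P0)$. Lift a nearest point of $P(V)$ to $z\in V$ with $|z|\le d_0$. Then lift $y$ to $x$ with $|x-z|=d(y,P(V))=d(x,V)$. We get $x-z\in V^\perp\cap\bar B_R$ and $d(y,P(x-z))\le d_0$. By ($\dagger$), $\dim V\le m-n$. The fibres are $(m-n)$-dimensional submanifolds, so those contained in $V$ are open in $V$. Hence $V$ is a single fibre.

*Step 3: description of all fibres.* Write points as $(z,w)\in V\times V^\perp$. Then $|w|$ is constant on fibres. Take $\zeta$ near the point $P(V)$, and let $D_z$ be the restriction of $d(\zeta P)_{(z,0)}$ to $V^\perp$. This is an isomorphism that depends continuously on $z$.

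Suppose $P(z,w)=P(z',w')$ and $0<t<1$. The fibre through $(z,tw)$ contains a point within $(1-t)|w|$ of $(z',w')$. That point is at distance $t|w|$ from $V$, so it equals $(z',tw')$. Differentiating at $t=0$ gives $D_zw=D_{z'}w'$.

Conversely, a fibre at distance $a$ from $V$ contains a point at distance $a$ from any given $(z,0)$. That point lies in $\{z\}\times V^\perp$. Hence $T_z=D_z^{-1}D_0$ is orthogonal, and the fibres are exactly the sets $\{(z,T_zw):z\in V\}$.

*Step 4: $T_z=I$ for all $z$.* Let $\Gamma$ be the group of all $T\in O(V^\perp)$ with $\sup_wd(P(0,w),P(0,Tw))<\infty$. It contains every $T_z$, for which the supremum is at most $|z|$.

If $T_z$ is not constant, the closure $\bar\Gamma$ is a compact Lie group of positive dimension. Choose $\Xi$ in its Lie algebra and $e\in V^\perp$ with $\Xi e\ne0$. Maximizing $\langle Tw,e\rangle$ over $T\in\bar\Gamma$ shows that every $\bar\Gamma$-orbit meets the hyperplane $L=(\Xi e)^\perp$ of $V^\perp$. For each $\epsilon$, the group $\Gamma$ contains a finite $\epsilon$-dense subset of $\bar\Gamma$. So $L$ satisfies the hypothesis of ($\dagger$), although $\dim L=n-1$. This is a contradiction. ∎

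### Proof of Theorem D(1)

Rescale so that Lemma 5.1 applies. By Bishop–Gromov in $M$, the base is covered by a bounded number of unit balls, so one of them has volume at least $c$. By Lemma 5.1, unit balls whose centres are within distance $1$ have comparable volume. So all unit balls have volume at least $c$. Applying Lemma 5.1 again, and letting $s\to0$ for the upper bound, we get
$$cr^n\le\mathrm{vol}\,B_r(q)\le Cr^n\qquad(q\in N,\ 0<r\le1).\tag{5.1}$$

Suppose that $f_i:M_i\to N_i$ satisfy the hypotheses and $\mathrm{inj}\,N_i\to0$. Rescale so that $\mathrm{inj}\,N_i=1$. Then $M_i$ has $\mathrm{Ric}\ge-\eta_i$ and conjugate radius at least $1/\eta_i$, with $\eta_i\to0$. By Klingenberg's lemma, there is a unit speed geodesic $c_i$ in $N_i$ such that either $c_i(2)=c_i(0)$, or $c_i(1)$ is conjugate to $c_i(0)$ along $c_i$.

Choose $x_i$ over $c_i(0)$. Replace $M_i$ by the ball of radius $1/\eta_i$ in $T_{x_i}M_i$ with the pulled-back metric, and replace $f_i$ by $f_i\circ\exp_{x_i}$. Points within $1/(3\eta_i)$ of the origin have injectivity radius at least $1/(3\eta_i)$ (see [X] and [LX, §4]). The harmonic radius estimate and the proofs of Lemmas 4.2 and 4.3 are local. So, for large $i$, they apply within any fixed distance of the origin.

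In harmonic charts at the origin, a subsequence of $f_i$ converges to a submetry $P:\mathbb R^m\to Y$. Estimate (5.1) gives condition (b).

Apply Lemma 4.3 after one more fixed rescaling. It gives $2$-bi-Lipschitz charts $\zeta$ on balls of a fixed radius in $N_i$, with $|\Delta(\zeta f_i)|\le C$. By (2.1), the maps $\zeta f_i$ subconverge in $C^1_{loc}$, and their differentials are uniformly surjective. This gives condition (a). By Proposition 5.2, the fibres of $P$ are the translates of a subspace $V$. The $C^1$-convergence shows that $\ker df_i\to V$ locally uniformly.

Let $\gamma_i$ be the horizontal lift of $c_i$ from the origin. By Lemma 4.2, it subconverges on $[0,2]$ to $t\mapsto te$, for a unit vector $e\perp V$. Since $P(2e)\ne P(0)$, we have $c_i(2)\ne c_i(0)$ for large $i$.

So there are Jacobi fields $J_i$ along $c_i$ with $J_i(0)=J_i(1)=0$ and $|J_i'(0)|=1$. Let $b_i$ be the horizontal lift of $J_i'(0)$. Let $Z_i$ be the Jacobi field along $\gamma_i$ with $Z_i(0)=0$ and $Z_i'(0)=b_i$. It comes from a variation through horizontal geodesics, so $df_iZ_i=J_i$. Thus $Z_i(1)$ is vertical.

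Passing to a subsequence, $b_i$ converges to a unit vector $b\perp V$. Lemmas 4.1 and 4.2 give $Z_i(1)\to b$. Hence $b\in V$, a contradiction. ∎

### Proof of Theorem D(2)

Choose $p$ so that $\beta>\alpha$. By part 1, after one fixed rescaling, Lemma 4.3 applies to all $f_i$, with $\eta$ so small that Proposition 2.2 applies to the resulting atlases. By Gromov's precompactness theorem and Arzelà–Ascoli, we may pass to a subsequence in which every $f_i$ is $\eta$-close to the first term $f$.

Proposition 2.2 gives isomorphisms $(\Phi_i,\Psi_i)$ from $f$ to $f_i$ that are uniformly bi-Lipschitz and bounded in $C^{1,\beta}$ in the charts. The metrics $g_i$ are bounded in $C^{0,\beta}$ in harmonic charts. So the metrics $\Phi_i^*g_i$ are uniformly positive and bounded in $C^{0,\beta}$, and a subsequence converges in $C^{0,\alpha}$.

Along any smooth local section of $f$ we have $(\Psi_i^*h_i)^{-1}=df\,(\Phi_i^*g_i)^{-1}df^T$. So $\Psi_i^*h_i$ converges as well. Finally, every sequence has a subsequence of mutually isomorphic terms, so the number of isomorphism classes is finite. ∎

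## 6. Sharpness

**For large $\delta$, stability and finiteness both fail.** For large odd $k$, the group $\pi_3\mathrm{Diff}_\partial(D^k)$ has an element of infinite order [FH]. Represent it by a diffeomorphism $F$ of $D^3\times D^k$ over $D^3$ that is the identity near the boundary. The group $\pi_0\mathrm{Diff}_\partial(D^{k+3})$ is finite, by Cerf and Kervaire–Milnor. So after replacing $F$ by a power, there is an isotopy $F_t$ from the identity to $F$, fixed near the boundary and stationary near $t=0,1$.

The map $(t,x,z)\mapsto(t,\mathrm{pr}_1F_t(x,z))$ is a submersion $[0,1]\times D^3\times D^k\to[0,1]\times D^3$. It equals the projection near the whole boundary.

Give $S^4\times S^k$ a product metric that is flat on a product of discs. Insert $j$ small rescaled copies of this submersion, over disjoint sets, into the projection to $S^4$. The resulting maps are $\delta_1$-Riemannian for one fixed $\delta_1$, and they can be taken arbitrarily $C^0$-close to the projection.

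They are classified by $\pm j[F]\in\pi_3\mathrm{Diff}(S^k)$. These elements are distinct, because $\mathrm{Diff}(S^k)\simeq O(k+1)\times\mathrm{Diff}_\partial(D^k)$. An isomorphism class determines its element up to sign and the action of the finite group $\pi_0\mathrm{Diff}(S^k)$. So infinitely many classes occur.

**Without a bound on $II$ there is no bi-Lipschitz estimate, for any $\delta>0$.** Start with a coordinate projection $u$ from the flat square torus to the circle. Suppose inductively that $u$ is $\delta$-Riemannian and equals the signed distance to its zero fibre $\Sigma$ near $\Sigma$.

In Fermi coordinates $(x,y)$ about $\Sigma$, let $\Sigma'=\{y=a\tau\sin(2\pi x/\tau)\}$, where $\mathrm{length}(\Sigma)/\tau$ is a large integer. Let $d'$ be the signed distance to $\Sigma'$. On $\{|y|\le\tau\}$, replace $u=y$ by
$$\chi(y/\tau)\,d'+(1-\chi(y/\tau))\,y,$$
where $\chi$ is supported in $(-1,1)$ and equals $1$ on $[-\frac12,\frac12]$.

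For small $a$ and $\tau$, the function $d'$ is smooth on this strip, with $|d'-y|\le Ca\tau$ and $|\nabla d'-\nabla y|\le Ca$. So for a fixed small $a=a(\delta)$, the new map satisfies the inductive hypothesis. Its zero fibre $\Sigma'$ is longer than $\Sigma$ by a factor of at least $1+a^2$. Iterating with small $\tau$ gives $\delta$-Riemannian submersions with $A=0$ that are arbitrarily close to the projection and have arbitrarily long fibres.

**Theorem D(2) fails for $C^1$-convergence, even if $|\sec|\le1$.** On the torus take $g_i=dt^2+(2+\sin t\sin ix)^2dx^2$ and $f_i=t$. Along $t=0$ we have $|II|=\frac12|\sin ix|$. These functions are not equicontinuous, whereas $C^1$-convergence with a fixed submersion would make them so.

**The volume bound in Theorem D is needed.** This is shown by the lens space coverings $S^3\to S^3/\mathbb Z_k$.
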